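# A Short Route To Legendrian Embedded Contact Homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaidez, Edtmair, Wang, Yao and Zhao extended embedded contact homology (ECH) to sutured contact 3-manifolds with exact Legendrians in the boundary. We give a short proof of their central theorem, the Legendrian ECH index inequality, allowing arbitrary chord multiplicities and boundary singularities. We also reprove the classification and compactness theorems that follow from it. There are three simplifications.

- Translating one end of a curve gives the writhe bound at a chord without a relative asymptotic formula.
- A topological double reduces intersection theory with boundary to the closed case.
- An estimate on slices bounds the genus without compactness for currents.

As in the original work, $\partial^2=0$ then follows from Hutchings–Taubes gluing, which we take as an input.

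## 1. Introduction

### 1.1. Standard ECH

The ECH of a closed contact 3-manifold rests on Hutchings' inequality $\operatorname{ind}(C)\le I(C)-2\delta(C)$ for somewhere injective curves [H1, H2]. It forces curves of low ECH index to be embedded, and compactness and gluing [HT] then produce a differential. The inequality combines an adjunction formula with a bound on the writhe of the braids at the ends of $C$.

### 1.2. Legendrian ECH And Main Results

We work in the setting of [CEWYZ].

**Setup 1.1.** Fix the following data.

- (a) A convex sutured contact 3-manifold $(Y,\xi)$ with an adapted contact form $\alpha$ and Reeb field $R$ [CGHH]. Near $\partial Y$ we have $\alpha=dt+\beta$, where $\beta$ is a Liouville form on a surface.
- (b) A closed Legendrian $\Lambda$ in the interior of $\partial_+Y\cup\partial_-Y$, at whose points $\beta=0$. All Reeb orbits and all chords of $\Lambda$ are non-degenerate.
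- (c) A tailored almost complex structure $J$ on $\mathbb R_s\times Y$. Near $\partial Y$, its restriction to $\xi$ lifts a complex structure $j$ on the surface, and $d(\beta\circ j)=0$ (see Remark 1.3).

A *curve* is a proper, finite energy $J$-holomorphic map $u:(\Sigma,\partial\Sigma)\to(\mathbb R\times Y,\mathbb R\times\Lambda)$ without constant components. It is *somewhere injective* if each component has an injective point. A *current* is a finite set of distinct, connected, somewhere injective curves with multiplicities. Its limits at $\pm\infty$ are *orbit-chord sets*, that is, finite sets of simple orbits and chords with multiplicities. The *trivial* curves are the cylinders and strips $\mathbb R\times\eta$.

Fix a trivialization $\tau:(\xi,T\Lambda)\simeq(\mathbb C,\mathbb R)$ over each simple orbit and chord. Along a chord $c$, the linearized flow turns $T\Lambda$ through an angle in $(k\pi,(k+1)\pi)$ for an integer $k=k(c)$, and $CZ_\tau(c)=k+\frac12$. For an orbit $\gamma$ and a chord $c$, set
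$$CZ^{ECH}_\tau(\gamma,m)=\sum_{i=1}^mCZ_\tau(\gamma^i),\qquad CZ^{ECH}_\tau(c,m)=\frac m2+\binom{m+1}2k(c).$$
Extend this to orbit-chord sets by summation. The ECH index and the Fredholm index [C] of a curve from $\Theta$ to $\Xi$ are
$$I(C)=\tfrac12\mu_\tau(C)+Q_\tau(C)+CZ^{ECH}_\tau(\Theta)-CZ^{ECH}_\tau(\Xi),\tag{1.1}$$
$$\operatorname{ind}(C)=-\bar\chi(C)+\mu_\tau(C)+\sum_{\text{positive ends}}CZ_\tau-\sum_{\text{negative ends}}CZ_\tau.\tag{1.2}$$
The terms $\mu_\tau$, $Q_\tau$ and $\bar\chi$ are recalled in §2. The counts $\delta$ and $\epsilon$ of interior and boundary singularities are recalled in §3.

**Theorem 1 (Index Inequality).** *Every somewhere injective curve $C$ from $\Theta$ to $\Xi$ satisfies*
$$\operatorname{ind}(C)\le I(C)-2\delta(C)-\epsilon(C)-\sum_{\text{chords }(c,m)\in\Xi}\binom m2.$$
*If $\operatorname{ind}(C)=I(C)$, then the ends of $C$ at closed orbits satisfy the ECH partition conditions.*

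The inequality of [CEWYZ] omits the last sum, which is implicit in their proof.

An *ECH generator* is an orbit-chord set in which hyperbolic orbits have multiplicity one and each component of $\Lambda$ meets at most one chord, counted with multiplicity. We call $J$ *regular* if all somewhere injective curves are cut out transversely.

**Theorem 2 (Low-Index Currents).** *Let $J$ be regular and let $\mathcal C$ be a current with trivial part $\mathcal T$.*

- *$I(\mathcal C)\ge0$, with equality exactly when $\mathcal C=\mathcal T$. Otherwise $I(\mathcal C)\ge1$.*
- *If $I(\mathcal C)=1$, then $\mathcal C=C\sqcup\mathcal T$ with $C$ connected, embedded and of Fredholm index one.*
- *If $I(\mathcal C)=2$ and both limits are ECH generators, then $\mathcal C=C\sqcup\mathcal T$ with $C$ embedded and of Fredholm index two.*

Let $\mathcal M_i(\Theta,\Xi)$ be the space of currents from $\Theta$ to $\Xi$ with ECH index $i$.

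**Theorem 3 (Compactness).** *Let $J$ be regular.*

- *$\mathcal M_1(\Theta,\Xi)/\mathbb R$ is finite for all orbit-chord sets $\Theta,\Xi$.*
- *If $\Theta,\Xi$ are ECH generators, then $\mathcal M_2(\Theta,\Xi)/\mathbb R$ is a 1-manifold. Every sequence in it has a subsequence that converges, either in this manifold or to one of the finitely many broken pairs in*
$$\bigsqcup_{\Theta'}\ \mathcal M_1(\Theta,\Theta')/\mathbb R\times\mathcal M_1(\Theta',\Xi)/\mathbb R.$$
- *Each $\Theta'$ occurring in such a pair satisfies the chord condition for an ECH generator.*

Since action decreases along curves, the formula
$$\partial\Theta=\sum_\Xi\#\big(\mathcal M_1(\Theta,\Xi)/\mathbb R\big)\cdot\Xi$$
defines an endomorphism of the $\mathbb Z/2$-vector space spanned by the ECH generators.

**Corollary 4.** *Granting Hutchings–Taubes gluing in the form stated in §5.4, we have $\partial^2=0$ for every regular $J$.*

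**Remark 1.2 (Scope).** The proofs of Theorems 1–3 use no result of [CEWYZ]. They use standard facts about curves without boundary, Abbas' description of a *single* end at a chord, formula (1.2) and SFT compactness. The original proof needs all of these too. We neither use nor reprove the relative asymptotic formula in the appendix of [CEWYZ]. We have not simplified the gluing step behind Corollary 4.

**Remark 1.3 (Tailoring).** The theory in [CEWYZ] relies on $t\circ u$ being harmonic near $\partial_\pm Y$. Their §3.3 obtains this by passing to a Stein primitive in place of $\beta$. Since $dt\circ J=ds-\beta\circ j$, it amounts to the condition $d(\beta\circ j)=0$, which we have made explicit. Some such condition is needed. For $\beta=p\,dp-p\,dq$ and the standard $j$, the holomorphic annulus $\{s=-t=p^2/2,\ p\ge0\}$ is tangent to $\{t=0\}$ along $\Lambda=\{t=p=0\}$.

**Remark 1.4 (Previous Work).** The three theorems, and the statements of most of our lemmas, are due to [CEWYZ]. That paper builds on Colin–Ghiggini–Honda [CGH], and its scheme, which we keep, is Hutchings' [H3].

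Doubling is classical. It is applied to Maslov numbers in [CEWYZ], and Zhou [Z] proves an index inequality for real curves when $\alpha$ and $J$ are symmetric. Our double needs no such symmetry. Intersecting a curve with its translates goes back to Hofer–Wysocki–Zehnder [HWZ]; our contribution is its use in Proposition 4.3. Lemma 5.1 is an elementary version of the principle that low-action pieces of curves follow Reeb trajectories (cf. [H1, §9] and [CP]).

## 2. Intersection Theory

In this section, we derive the topological input from the closed case.

### 2.1. The Double

Near each component of $\Lambda$, shift $t$ and choose coordinates $(q,p)$ on the surface so that
$$\partial Y=\{t=0\},\qquad\Lambda=\{t=p=0\},\qquad j\partial_q=\partial_p\ \text{ along }\Lambda.$$
Glue two copies of $Y$ along thin annuli around $\Lambda$ by $(q,p)\mapsto(q,-p)$, and discard the remaining boundary. The result is an oriented 3-manifold $DY$. The two copies are exchanged by an orientation-preserving involution $\rho$, given near $\Lambda$ by $\rho(t,q,p)=(-t,q,-p)$. Along $\mathbb R\times\Lambda$, the derivative $d\rho$ is complex conjugation for $J$.

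The operation $DS=S-\rho(S)$ is a chain map that kills chains in $\Lambda$. It turns a chord into a framed knot, an orbit into two framed knots, and a relative homology class between orbit-chord sets into one between framed links.

For surfaces between framed links in an oriented 3-manifold, Hutchings defines $Q_\tau$ as the intersection number minus the linking number $\ell_\tau$ of the end braids. Here and in the writhe $w_\tau$, negative ends count with a minus sign. This pairing depends only on the relative classes, is bilinear, and is additive under composition. These are purely topological facts [H1, Lemmas 2.5 and 8.5], [H2, §2].

Set $Q_\tau(S,S')=\frac12Q_\tau(DS,DS')$ and $Q_\tau(S)=Q_\tau(S,S)$. Interior intersections and braid crossings occur twice in the double with equal signs, while boundary intersections occur once. Hence
$$Q_\tau(S,S')=S\cdot S'-\ell_\tau(S,S'),\qquad S\cdot S':=\#(\operatorname{int}S\cap\operatorname{int}S')+\tfrac12\#(\partial S\cap\partial S').\tag{2.1}$$
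This is the defining formula in [CEWYZ, §2.8].

A complex bundle over $\Sigma$ with a totally real boundary condition doubles by conjugation. Its Maslov number $\mu_\tau$ is the relative Chern number of the double. We write $\mu_\tau(S)$ for the Maslov number of $(\xi,T\Lambda)|_S$, and $\bar\chi(S)=\frac12\chi(D\Sigma)$. Thus $I$ depends only on the relative homology class and is additive under composition.

### 2.2. Topological Adjunction

**Lemma 2.1 (Adjunction).** *Let $S$ be an immersed symplectic surface with boundary on $\mathbb R\times\Lambda$ and finitely many self-intersections. Suppose that $S$ is holomorphic near its boundary and its ends, and that it meets $\mathbb R\times\partial Y$ transversely and only along $\partial S$. Let $\delta$ and $\epsilon$ be the sums of the local intersection numbers of pairs of branches at interior and boundary points, the latter computed in the double. Then*
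$$\tfrac12\mu_\tau(S)=\bar\chi(S)+Q_\tau(S)+w_\tau(S)-2\delta-\epsilon.\tag{2.2}$$

*Proof.* Let $\nu$ be the normal bundle pair. The splitting $\mathbb C\oplus\xi=TS\oplus\nu$ gives $c_1(D\nu,\tau)=\mu_\tau(S)-2\bar\chi(S)$.

The tangent planes along $\partial S$ are $d\rho$-invariant, so $DS$ is $C^1$-immersed with normal bundle $D\nu$. Push $DS$ off along a normal section that is $\tau$-constant at the ends. The push-off has intersection number $c_1(D\nu,\tau)+2(2\delta+\epsilon)$ with $DS$, and linking number $w_\tau(DS)=2w_\tau(S)$. The difference of these numbers is $2Q_\tau(S)$. ∎

## 3. $J$-Holomorphic Curves With Boundary

In this section, we extend positivity of intersections to the boundary.

Recall the interior theory [MS, Ch. 2 and App. E]. Critical points are isolated, and two branches either coincide or have isolated, positive intersections. An isolated singularity can be perturbed locally to a symplectic immersion with a positive number of positive double points. The total number of these is $\delta(C)$.

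Near a point of $\mathbb R\times\partial_\pm Y$, write $\beta\circ j=d\phi$ and let $z$ be a holomorphic coordinate on the surface. We have $dt\circ J=d(s-\phi)$, so
$$x=s-\phi+it\qquad\text{and}\qquad z$$
are holomorphic coordinates. Along $\Lambda$ we have $d\phi=0$, and we normalize $\phi$ to vanish there.

**Lemma 3.1 (Boundary Arcs).** *A curve $u$ meets $\mathbb R\times\partial Y$ only along $\partial\Sigma$, where it is locally a graph over a half-disk in the $x$-plane. The function $s\circ u$ maps each component of $\partial\Sigma$ diffeomorphically to $\mathbb R$.*

*Proof.* The set of interior points mapped to $\mathbb R\times\partial Y$ is closed. It is also open: the open mapping theorem makes $x\circ u$ locally constant at such a point, or $z\circ u$ in the case of the vertical boundary. Every component has an end by Stokes' theorem, and no end lies in $\mathbb R\times\partial Y$. So this set is empty.

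Near a boundary point, $x\circ u$ is real on $\partial\Sigma$ and its imaginary part has one strict sign in the interior. By Schwarz reflection, its derivative is non-zero. On $\partial\Sigma$ it equals $s\circ u$, which is therefore a proper local diffeomorphism. ∎

In particular, for each component $L$ of $\Lambda$, both limits of a current have as many chords on $L$ as the current has boundary arcs on $\mathbb R\times L$, counting with multiplicity.

**Lemma 3.2 (Boundary Positivity).** *Two branches through a point of $\mathbb R\times\Lambda$ either coincide or have an isolated intersection there. In the second case, their doubles have local intersection number $\kappa\ge1$, where $\kappa$ is the order of contact of the boundary arcs.*

*Proof.* Write the branches as $z=f(x)$ and $z=g(x)$, meeting at $x=0$. For real $x$, both values lie on $\Lambda$. Hence $f-g$ is a real multiple of a smooth non-vanishing function $v(x)$, namely a divided difference of a parametrization of $\Lambda$.

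Solving a Dirichlet problem gives a holomorphic function $h$, smooth up to the boundary, with $\operatorname{Im}h=\arg v$ for real $x$ near $0$. Then $e^{-h}(f-g)$ extends by Schwarz reflection. So either $f=g$, or
$$f-g=bx^\kappa+O(|x|^{\kappa+1})\qquad\text{with }b\ne0\text{ tangent to }\Lambda.$$
Normalize $(x,z)$ to agree with $(s+it,q+ip)$ to first order at the point. The same expansion then holds in the latter coordinates, with $b$ real. There $\rho$ is conjugation, so the expansion holds for the doubled graphs over a full disk. Their difference has local degree $\kappa$. ∎

We let $\epsilon(C)$ be the sum of $\kappa$ over all boundary points and pairs of branches.

A curve is immersed near its boundary and its ends, so it has finitely many critical points. By the two lemmas, the branches of its image form a Riemann surface with boundary, exactly as in [MS, Prop. 2.5.1]. The curve is a branched cover of this surface. Thus every curve determines a current, and distinct branches of a somewhere injective curve never coincide.

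## 4. The Legendrian ECH Index

In this section, we bound the writhe and prove Theorem 1.

### 4.1. Ends At Chords

Let $c$ be a chord of length $T$, and put $k=k(c)$. Use $\tau$ to identify a neighborhood of $c$ with $[0,T]\times\mathbb D$, so that $\Lambda$ meets the two end disks in their real diameters. A path $W$ in $\mathbb C\setminus0$ with real endpoints has a winding number $\operatorname{wind}(W)\in\frac12\mathbb Z$.

Let $\nabla$ be the connection on $\xi|_c$ given by the linearized flow. An *eigenfunction* is a non-zero solution of $-J\nabla_te=\lambda e$ with endpoints in $T\Lambda$. It vanishes nowhere, since it solves a linear ODE.

**Theorem 4.1 (Abbas [A1]).** *For large $|s|$, an end at $c$ is the graph of a function $U(s,t)$ that tends to zero with its derivatives. Either $U\equiv0$, or, uniformly in $t$,*
$$U(s,t)=a(s)\big(e(t)+o(1)\big),\qquad a>0,\qquad a'/a\to\lambda.$$
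*Here $e$ is an eigenfunction with eigenvalue $\lambda$. We have $\lambda<0$ at a positive end and $\lambda>0$ at a negative end.*

**Lemma 4.2 (Sturm Comparison).** *An eigenfunction has $\operatorname{wind}(e)\le k/2$ if $\lambda<0$, and $\operatorname{wind}(e)\ge(k+1)/2$ if $\lambda>0$.*

*Proof.* We have $d\alpha(e,\nabla_te)=\lambda\,d\alpha(e,Je)$. Thus $e$ turns less than the parallel section through $e(0)$ if $\lambda<0$, and more if $\lambda>0$. The parallel section turns through an angle in $(k\pi,(k+1)\pi)$, while $e$ turns through a multiple of $\pi$. ∎

Theorem 4.1 says nothing about the difference of two ends with the same leading term. The next argument handles this case by translating one of them, which changes its leading coefficient.

**Proposition 4.3 (Linking Bound).** *Let $U\not\equiv V$ be two positive ends at $c$. For all large $s$, the path $(U-V)(s,\cdot)$ avoids zero and has winding number at most $k/2$. For two negative ends and $s\ll0$, it avoids zero and has winding number at least $(k+1)/2$.*

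*Proof.* Write $\operatorname{wind}_s$ for the winding number at level $s$. Zeros of the difference of two distinct holomorphic graphs are isolated and positive, including those on the boundary by Lemma 3.2. The argument principle for the doubled graphs therefore gives the following.

> $(*)$ The winding number $\operatorname{wind}_s$ of such a difference is non-decreasing in $s$, and rises by at least $\frac12$ across each level containing a zero.

Consider positive ends. The translate $V_r(s,t)=V(s+r,t)$ is again a holomorphic graph. Write $U=a(e+o(1))$ and $V=b(f+o(1))$, with eigenvalues $\lambda$ and $\lambda'$. For a trivial end, take the coefficient to be zero. Choose $s_n\to\infty$ along which $a/(a+b)$ tends to some $\sigma\in[0,1]$. Since $b(s+r)/b(s)\to\exp(\lambda'r)$, we have
$$\frac{(U-V_r)(s_n,\cdot)}{a(s_n)+b(s_n)}\longrightarrow g_r:=\sigma e-(1-\sigma)\exp(\lambda'r)f\qquad\text{uniformly.}$$
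If $\sigma$ is $0$ or $1$, then $g_r$ is a non-zero multiple of $f$ or $e$. Otherwise $\lambda=\lambda'$, so $g_r$ lies in the $\lambda$-eigenspace and is zero for at most one $r$. Hence for all but at most one $r$, the limit $g_r$ is an eigenfunction with negative eigenvalue.

Now fix any level $s$ on which $U-V$ has no zero. Choose such an $r>0$ so small that $\operatorname{wind}_s(U-V_r)=\operatorname{wind}_s(U-V)$. By $(*)$ and Lemma 4.2, for large $n$,
$$\operatorname{wind}_s(U-V)\le\operatorname{wind}_{s_n}(U-V_r)=\operatorname{wind}(g_r)\le k/2.$$
Applying $(*)$ once more shows that $U-V$ has finitely many zeros.

For negative ends, take $s_n\to-\infty$ and $r<0$. The same argument gives $\operatorname{wind}_s(U-V)\ge\operatorname{wind}(g_r)\ge(k+1)/2$. ∎

The braid $\zeta$ formed by $m$ ends $U_1,\dots,U_m$ has writhe $2\sum_{i<l}\operatorname{wind}(U_i-U_l)$. Consequently
$$w_\tau(\zeta)\le\binom m2k\quad\text{at }+\infty,\qquad w_\tau(\zeta)\ge\binom m2(k+1)\quad\text{at }-\infty.\tag{4.1}$$

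### 4.2. Ends At Orbits

We quote three facts from the closed theory. They are local near a simple orbit $\gamma$, so they apply in $Y$. Write $CZ_\tau(\gamma^i)=\lfloor i\theta\rfloor+\lceil i\theta\rceil$, where $\theta$ is irrational if $\gamma$ is elliptic and lies in $\frac12\mathbb Z$ otherwise.

- **(O1)** [HWZ], [H3, §5.1]. A non-trivial end at $\gamma^q$ has winding number at most $\lfloor q\theta\rfloor$ if it is positive, and at least $\lceil q\theta\rceil$ if it is negative.
- **(O2)** [S], [H2, §4]. For large $|s|$, the positive (or negative) ends of a somewhere injective curve at covers $\gamma^{q_i}$ are embedded and disjoint. With $m=\sum q_i$, their braid satisfies
$$\pm\Big(CZ^{ECH}_\tau(\gamma,m)-\sum_iCZ_\tau(\gamma^{q_i})-w_\tau(\zeta)\Big)\ge0.$$
Equality forces $(q_i)$ to be the ECH partition $p^\pm_\gamma(m)$.
- **(O3)** [HT, Part I, Lemma 1.7 and §7.1], [H3, Exercise 3.14]. A branched cover of $\mathbb R\times\gamma$ has non-negative Fredholm index. It is unbranched if its index is zero and either its positive ends form $p^+_\gamma$ or its negative ends form $p^-_\gamma$.

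### 4.3. Index Inequality

*Proof of Theorem 1.* By Proposition 4.3 and (O2), the curve $C$ has no singularities near infinity, so it has finitely many in all. Perturb the interior ones and apply Lemma 2.1. This proves (2.2) for $C$.

For each orbit or chord $(\eta,m)$ at $\pm\infty$, with braid $\zeta$, define
$$d_\pm(\eta)=\pm\Big(CZ^{ECH}_\tau(\eta,m)-\sum_{\text{ends in }\zeta}CZ_\tau-w_\tau(\zeta)\Big).$$
Subtracting (1.2) from (1.1) and inserting (2.2) gives
$$I(C)-\operatorname{ind}(C)=2\delta(C)+\epsilon(C)+\sum_{\eta,\pm}d_\pm(\eta).\tag{4.2}$$
At an orbit, $d_\pm\ge0$ by (O2), and equality implies the partition condition. At a chord,
$$CZ^{ECH}_\tau(c,m)-m\,CZ_\tau(c)=\binom m2k,$$
so (4.1) gives $d_+\ge0$ and $d_-\ge\binom m2$. ∎

### 4.4. Adding Trivial Curves

**Lemma 4.4.** *Let $S$ be a somewhere injective curve without trivial components, and let $\mathcal T$ be a trivial current. Then $I(S\cup\mathcal T)\ge I(S)$, and*
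$$I(S\cup\mathcal T)=\operatorname{ind}(S)+2\delta(S)+\epsilon(S)+2\,S\cdot\mathcal T+E\qquad\text{with }E\ge0.\tag{4.3}$$
*If both limits of $S\cup\mathcal T$ are ECH generators, then $I(S\cup\mathcal T)-\operatorname{ind}(S)$ is even.*

*Proof.* For each $\eta$, let $n$ be the multiplicity of $\mathbb R\times\eta$ in $\mathcal T$. Let $m_\pm$ and $W_\pm$ be the total multiplicity and total winding number of the ends of $S$ at $\eta$. Put
$$\Delta(m)=CZ^{ECH}_\tau(\eta,m+n)-CZ^{ECH}_\tau(\eta,m)-CZ^{ECH}_\tau(\eta,n).$$
Since $\mu_\tau(\mathcal T)=Q_\tau(\mathcal T)=0$, formula (2.1) gives
$$I(S\cup\mathcal T)-I(S)=2\,S\cdot\mathcal T+\sum_{\eta,\pm}\pm\big(\Delta(m_\pm)-2nW_\pm\big).\tag{4.4}$$

We check that each summand is non-negative. At a chord, $\Delta(m)=mnk$, while Theorem 4.1 and Lemma 4.2 give $2W_+\le m_+k$ and $2W_-\ge m_-k$. At an orbit,
$$\Delta(m)=\sum_{i=1}^n\big(CZ_\tau(\gamma^{m+i})-CZ_\tau(\gamma^i)\big)$$
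lies between $2n\lfloor m\theta\rfloor$ and $2n\lceil m\theta\rceil$, while (O1) gives $W_+\le\lfloor m_+\theta\rfloor$ and $W_-\ge\lceil m_-\theta\rceil$. Adding (4.2) and (4.4) now proves (4.3).

Suppose that the limits are generators. By Lemma 3.1, each $\mathbb R\times L$ carries at most one boundary arc, and that arc is embedded. So $\epsilon(S)=0$ and $S\cdot\mathcal T$ is an integer. Chords and hyperbolic orbits have multiplicity one, so they contribute nothing to the sums in (4.2) and (4.4).

At an elliptic orbit, all Conley–Zehnder indices are odd, so $\Delta$ is even. A braid with $m$ strands and $l$ components has writhe $m-l$ modulo 2, so $d_\pm$ is even as well. ∎

## 5. Legendrian ECH

In this section, $J$ is regular. We prove Theorems 2 and 3 and deduce Corollary 4.

### 5.1. Low ECH Index Currents

*Proof of Theorem 2.* Let $(C_i,m_i)$ be the non-trivial components of $\mathcal C$. Regularity and translation invariance give $\operatorname{ind}(C_i)\ge1$. Replace each $(C_i,m_i)$ by $m_i$ distinct translates, so that their union $S$ is somewhere injective. No translation is needed if every $m_i$ is one. The homology class is unchanged, so (4.3) gives
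$$I(\mathcal C)=\sum_im_i\operatorname{ind}(C_i)+2\delta(S)+\epsilon(S)+2\,S\cdot\mathcal T+E.$$
All terms are non-negative, and all vanish if $S$ is empty. The first two claims follow.

For the third claim, the parity statement in Lemma 4.4 forces $\sum m_i\operatorname{ind}(C_i)=2$, and the other terms vanish. It remains to exclude an index one component of multiplicity two. Such a component has only elliptic ends, and hence no boundary. Then (1.2) makes its index even, a contradiction. ∎

### 5.2. A Genus Bound

**Lemma 5.1 (Maslov Bound).** *For each $A>0$, the number $|\mu_\tau(C)|$ is bounded over all curves whose positive ends have total action at most $A$.*

*Proof.* There are finitely many simple orbits and chords of action at most $A$. Let $N$ be a union of disjoint tubular neighborhoods of them, and extend $\tau$ over $N$. Choose a unitary connection on $\xi$ for which $\tau$ is parallel on $N$ and $T\Lambda$ is parallel along $\Lambda$. By the Chern–Weil formula, $\mu_\tau(C)$ is a fixed multiple of the integral of the curvature over $C$. The curvature vanishes on $N$, so it suffices to bound the area of $C$ outside $\mathbb R\times N$. We use the metric whose area form on curves is $ds\wedge\alpha+d\alpha$.

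For a regular value $s$, parametrize the components $y$ of the slice of $C$ at height $s$ so that $\alpha(\dot y)=1$. Their total period is at most $A$, by Stokes' theorem. Set
$$h(s)=\sum_y\int|\dot y-R|^2.$$
Evaluating on the tangent basis $(-J\dot y,\dot y)$ shows that $d\alpha=|\dot y-R|^2\,ds\wedge\alpha$ along such a slice. Therefore $\int h(s)\,ds\le\int_Cd\alpha\le A$.

We claim that there is an $h_0>0$, independent of $C$, such that every slice with $h(s)<h_0$ lies in $N$. Otherwise there are components $y_n\not\subset N$ of such curves' slices, with periods $T_n\le A$ and $h_n=\int|\dot y_n-R|^2\to0$. Their lengths are at most $T_n+\sqrt{T_nh_n}$.

The periods stay away from zero. Indeed, an arc runs from $\partial_-Y$ to $\partial_+Y$, since $\alpha=dt$ at its endpoints. A short loop bounds a disk whose area is quadratic in its length, so
$$T_n=\int_{y_n}\alpha\le K\big(T_n+\sqrt{T_nh_n}\big)^2\le2KT_n(T_n+h_n)$$
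for a constant $K$. By Arzelà–Ascoli, a subsequence therefore converges uniformly to a closed orbit or a chord of action at most $A$. This contradicts $y_n\not\subset N$ and proves the claim.

The levels that are critical or have $h\ge h_0$ form a set of measure at most $A/h_0$. The part of $C$ over this set has area at most $A^2/h_0+A$. ∎

An action bound also bounds the number of ends and their Conley–Zehnder indices. By (1.2), connected curves of bounded action and Fredholm index thus have finitely many topological types.

### 5.3. Compactness

**Proposition 5.2.** *Let $C_n$ be connected, embedded curves with fixed limits and $\operatorname{ind}(C_n)=I(C_n)=i\in\{1,2\}$. If $i=2$, assume that the limits are ECH generators. Then, modulo translation, a subsequence converges either to a curve of the same kind or, if $i=2$, to a broken pair of ECH index one currents.*

*Proof.* SFT compactness [BEHWZ, §11.3], [A2, Ch. 3] states that curves with Legendrian boundary, bounded energy and fixed topological type subconverge to a stable building in the same relative class. It applies by §5.2. The ECH indices of the levels add up to $i$. By Theorem 2, either two levels are non-trivial as currents and form a broken pair, or exactly one is.

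In the latter case, that level is $C\sqcup\mathcal T$ as a current, with $C$ embedded of Fredholm index $i$. Every other non-constant component covers a trivial curve and has non-negative Fredholm index. For cylinders this is (O3). For strips the index is $-\bar\chi$, which by Riemann–Hurwitz on the double is non-negative and vanishes only for unbranched covers.

The Maslov and Conley–Zehnder terms in (1.2) are additive over the building. By stability, $-\bar\chi(C_n)$ is at least the sum of $-\bar\chi$ over the non-constant components, with strict inequality if there is a node. Since $\operatorname{ind}(C_n)=\operatorname{ind}(C)$, there are no nodes and all the covers have index zero.

By Theorem 1, the $C_n$ satisfy the partition conditions. A top or bottom level consisting of covers would then be unbranched by (O3), and hence unstable. So the building has a single level. It is connected and has no nodes, so it equals $C$. ∎

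*Proof of Theorem 3.* There are finitely many choices for the trivial part of a current with given limits. For ECH index one, the remaining curve has $\operatorname{ind}=I=1$ by Theorem 2 and Lemma 4.4. Modulo translation, such curves form a discrete set by regularity, and a compact one by Proposition 5.2. This proves the first claim.

For ECH index two, Theorem 2 and regularity give a 1-manifold. Proposition 5.2 handles sequences whose non-trivial part is connected.

Otherwise the current is $C_1\sqcup C_2\sqcup\mathcal T$. Moving $C_2$ to $+\infty$ or $-\infty$ breaks it into two non-trivial currents, each of which must have ECH index one. By the first claim, $C_1$ and $C_2$ range over a finite set modulo translation. These currents therefore form finitely many lines, whose ends are broken pairs.

The last claim follows from Lemma 3.1, since $\Theta'$ has the same number of chords as $\Theta$ on each component of $\Lambda$. ∎

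### 5.4. Truncation And Gluing

Let $\Theta,\Xi$ be ECH generators. Remove from $\mathcal M_2(\Theta,\Xi)/\mathbb R$ small disjoint neighborhoods of the broken pairs, cutting along regular levels of smooth cutoff functions. By Theorem 3, what remains is a compact 1-manifold $\mathcal M'$. Let $\Pi$ send each point of $\partial\mathcal M'$ to the nearby broken pair.

**Gluing Input (Hutchings–Taubes).** *Let $J$ be generic, and consider a broken pair through $\Theta'$ whose chords have multiplicity one. Its preimage under $\Pi$ has odd cardinality exactly when every hyperbolic orbit of $\Theta'$ has multiplicity one.*

For curves without boundary, this is [HT, Part I, Theorem 1.13 and §7]. The obstruction bundles live over the closed orbits, and a chord of multiplicity one calls only for ordinary gluing. The argument is adapted to Lagrangian boundary conditions in [CGH, §6.5], and its adaptation to the present setting is sketched in [CEWYZ, §7.4]. We use it in the same form and do not prove it here.

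*Proof of Corollary 4.* First let $J$ be generic. By Theorem 3 and the gluing input, a broken pair has an odd number of preimages exactly when $\Theta'$ is an ECH generator. Hence
$$\langle\partial^2\Theta,\Xi\rangle=\#\partial\mathcal M'=0\pmod2.$$

If $J$ is only regular, choose generic $J_n\to J$. The proofs of Lemma 5.1 and Proposition 5.2 apply unchanged to sequences of $J_n$-holomorphic curves. Together with the implicit function theorem, they identify the ECH index one currents of $J_n$ and $J$ below any fixed action, once $n$ is large. So $\partial^2=0$ for $J$ as well. ∎

## References

- [A1] C. Abbas, *Finite energy surfaces and the chord problem*, Duke Math. J. 96 (1999).
- [A2] C. Abbas, *An Introduction to Compactness Results in Symplectic Field Theory*, Springer, 2014.
- [BEHWZ] F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki, E. Zehnder, *Compactness results in symplectic field theory*, Geom. Topol. 7 (2003).
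- [C] D. Cant, *An index formula for Cauchy–Riemann operators on surfaces with boundary punctures*, arXiv:2111.00662.
- [CEWYZ] J. Chaidez, O. Edtmair, L. Wang, Y. Yao, Z. Zhao, *Legendrian embedded contact homology*, arXiv:2302.07259.
- [CGH] V. Colin, P. Ghiggini, K. Honda, *The equivalence of Heegaard Floer homology and embedded contact homology via open book decompositions I*, arXiv:1208.1074.
- [CGHH] V. Colin, P. Ghiggini, K. Honda, M. Hutchings, *Sutures and contact homology I*, Geom. Topol. 15 (2011).
- [CP] D. Cristofaro-Gardiner, R. Prasad, *Low-action holomorphic curves and invariant sets*, arXiv:2401.14445.
- [H1] M. Hutchings, *An index inequality for embedded pseudoholomorphic curves in symplectizations*, J. Eur. Math. Soc. 4 (2002).
- [H2] M. Hutchings, *The embedded contact homology index revisited*, arXiv:0805.1240.
- [H3] M. Hutchings, *Lecture notes on embedded contact homology*, arXiv:1303.5789.
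- [HT] M. Hutchings, C. H. Taubes, *Gluing pseudoholomorphic curves along branched covered cylinders I, II*, J. Symplectic Geom. 5 (2007) and 7 (2009).
- [HWZ] H. Hofer, K. Wysocki, E. Zehnder, *Properties of pseudo-holomorphic curves in symplectisations II*, Geom. Funct. Anal. 5 (1995).
- [MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.
- [S] R. Siefring, *Relative asymptotic behavior of pseudoholomorphic half-cylinders*, Comm. Pure Appl. Math. 61 (2008).
- [Z] B. Zhou, *Iteration formulae for brake orbit and index inequalities for real pseudoholomorphic curves*, arXiv:2011.07958.
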